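\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mL}{\mathcal L}
\newcommand{\mA}{\mathcal A}
\newcommand{\mS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A resolvent proof that perturbations improve reversible samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rey-Bellet and Spiliopoulos showed that suitable reversible and irreversible perturbations of a reversible Markov process improve its sampling properties. For diffusions, their main theorem orders the large deviations rate functions of an ergodic average and derives a nonlinear Poisson equation in the case of equality. We obtain the ordering and the equation together, by inserting a resolvent into the Donsker-Varadhan formula and using $h^2/u\ge 2h-u$. No explicit formula for the rate function and no Perron-Frobenius theory is needed. The argument applies to general Markov processes, so it also gives a criterion for strict improvement beyond diffusions.
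\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Monte Carlo sampling, Irreversibility, Langevin diffusions, Large deviations, Resolvent, Asymptotic variance

\section{Introduction}\label{S:Intro}

A standard way to compute the mean $\bar f=\int_E f\,d\pi$ of an observable is to run an ergodic Markov process $X(t)$ with invariant measure $\pi$ and to use the estimator
\[
f_t=\frac1t\int_0^t f(X(s))\,ds .
\]
Many processes share the same $\pi$, and one would like to know which of them to prefer. They can be compared through the spectral gap, the asymptotic variance of $f_t$, or the rate function $\tilde I_f$ in the large deviations estimate $\mathbb P\{f_t\approx\ell\}\asymp e^{-t\tilde I_f(\ell)}$.

For the first two criteria see \cite{Peskun,CPS} in the case of Markov chains and \cite{HHS,DLP} in the case of diffusions. The third was applied to irreversible diffusions in \cite{RS15}. In \cite{RS16}, Rey-Bellet and Spiliopoulos showed that none of the three deteriorates when a symmetric nonpositive operator $\mS$ and an antisymmetric operator $\mA$ are added to a reversible generator $\mL_0$. Their main theorem, \cite[Theorem 2]{RS16}, concerns diffusions on a compact manifold. It orders the functions $\tilde I_f$, and shows that equality forces a nonlinear Poisson equation to have a solution which is conserved by the added drift. Its proof uses G\"artner's formula \cite{Gartner} for the rate function $I$ of the empirical measure, an auxiliary elliptic equation, the construction of smooth positive minimizers from principal eigenfunctions, and the invariant density of a tilted diffusion.

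Two other lines of work are close to this theorem. The first splits $I$ into a reversible part and a nonnegative remainder \cite{FS,CCT,AWWZ}. In particular, \cite{CCT} gives a short derivation of the ordering which takes as input the joint large deviations principle for density and current. The second compares principal eigenvalues with and without an incompressible drift, and identifies the case of equality; see \cite{BHN}, \cite[Theorem 1.1]{LL} and \cite[Proposition 3.6]{BGR}. To reach $\tilde I_f$ in this way one needs the Perron-Frobenius theorem for a non-selfadjoint operator and the relation between its eigenvalue and the rate function.

Our proof needs none of these inputs. It rests on one inequality. Suppose that $\int V d\mu$ is a lower bound for the reversible rate function. Then, for $\mu=h^2\pi$ with $h\geq 0$ and for $r>\sup|V|$,
\begin{equation}\label{Eq:Key}
I(\mu)-\int V\,d\mu\ \ge\ \frac r2\,\|h-Rh\|_{L^2(\pi)}^2,\qquad R=r(r-\mL_0-\mS-\mA-V)^{-1}.
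\end{equation}
This has three consequences. Firstly, the right side is nonnegative, which orders the rate functions. Secondly, if $V$ is read off from a supporting line of the reversible $\tilde I_f$, equality of the rates gives $h=Rh$, and this yields both the Poisson equation and the conservation law. Thus the eigenfunction comes out of the proof and does not have to be constructed beforehand. Thirdly, nothing here is specific to diffusions, so we obtain a condition for strict improvement for general processes, of the kind asked for at the end of \cite{RS16}.

Several ingredients are borrowed. The function $h$ itself is the test function in \cite[Lemma 3]{RS16} and in Bierkens \cite{Bierkens}, who also shows for finite chains that $I(\mu)$ increases strictly when $\mA h\ne0$. That choice requires $h$ to lie in the domain of the generator. Smoothing test functions by a semigroup or a resolvent is classical for symmetric processes \cite{DV,FT}. Bounding a Feynman-Kac operator by the symmetric part of the generator is the method of Wu \cite{Wu}. The step we have not seen elsewhere is to put the supporting line inside the resolvent, which makes \eqref{Eq:Key} sharp enough, at a fixed $r$, to decide the case of equality.

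Section \ref{S:Setting} fixes the assumptions. Section \ref{S:General} proves \eqref{Eq:Key} and the general comparison, together with the short statements on the spectral gap and the variance. Section \ref{S:Diffusions} deduces the theorem for diffusions.

\section{Reversible and irreversible perturbations}\label{S:Setting}

Let $X_0(t)$ and $X(t)$ be right-continuous Markov processes on a Polish space $E$, with the same invariant probability measure $\pi$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of the real space $L^2(\pi)$, and $\mu(V)=\int V d\mu$. The strongly continuous semigroups of the two processes on $L^2(\pi)$ are $P^0_t$ and $P_t$, with generators $\mL_0$ and $\mL$. The perturbations of \cite{RS16} are covered by the following assumption.

\medskip
\noindent\textbf{(H)} The process $X_0$ is reversible, $D(\mL)\subset D(\mL_0)$, and on $D(\mL)$ we have $\mL=\mL_0+\mS+\mA$, where $\mS$ is symmetric and nonpositive and $\mA$ is antisymmetric.
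\medskip

Under (H),
\begin{equation}\label{Eq:Form}
\langle w,\mL w\rangle=\langle w,\mL_0w\rangle+\langle w,\mS w\rangle\le\langle w,\mL_0w\rangle,\qquad w\in D(\mL).
\end{equation}

\section{General theory on the comparison of samplers}\label{S:General}

We assume (H) throughout this section. The first two subsections give Lemmas 1 and 2 of \cite{RS16}. They are included so that all three criteria are covered, their arguments are standard, and they are not used later. In these two subsections only, we assume that $X_0$ has a spectral gap $\gamma>0$: on the space $H^0$ of functions with mean zero, $\langle w,\mL_0w\rangle\le-\gamma\|w\|^2$.

\subsection{Spectral gap}

\begin{lemma}{\bf [Spectral gap].}\label{L:Gap}
The nonzero spectrum of $\mL$ lies in $\{\operatorname{Re}z\le-\gamma\}$.
\end{lemma}

\begin{proof}
As in \cite{RS16}, \eqref{Eq:Form} gives $\frac{d}{dt}\|P_tw\|^2\le-2\gamma\|P_tw\|^2$ for $w\in H^0\cap D(\mL)$. Hence $\|P_t\|\le e^{-\gamma t}$ on $H^0$, and $\int_0^\infty e^{-zt}P_t\,dt$ inverts $z-\mL$ on the complexification of $H^0$ when $\operatorname{Re}z>-\gamma$. On constants $\mL$ vanishes.
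\end{proof}

\subsection{Asymptotic variance}

Let $f\in L^2(\pi)$; we may assume $\bar f=0$. By the preceding proof there are $u,u_0\in H^0$ with $-\mL u=f=-\mL_0u_0$. The asymptotic variances are $\sigma^2(f)=2\langle f,u\rangle$ and $\sigma_0^2(f)=2\langle f,u_0\rangle$. We complete a square, as in the variational approach of \cite{CPS,HMW}. This does not require the boundedness hypothesis on $\mA$ made in \cite[Lemma 2]{RS16}.

\begin{lemma}{\bf [Asymptotic variance].}\label{L:Var}
We have $\sigma^2(f)\le\sigma_0^2(f)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Form}, $-\langle u,\mL_0u\rangle\le\langle f,u\rangle$. Therefore
\[
0\le-\langle u-u_0,\mL_0(u-u_0)\rangle=-\langle u,\mL_0u\rangle-2\langle f,u\rangle+\langle f,u_0\rangle\le\langle f,u_0\rangle-\langle f,u\rangle.\qedhere
\]
\end{proof}

\subsection{Large deviations}

Call a Borel function $g$ \emph{admissible} if $c\le g\le1/c$ for some $c>0$. A \emph{test function} is an admissible $u\in D(\mL)$ with $\mL u$ bounded. The Donsker-Varadhan functional on the set $\mathcal P(E)$ of probability measures, and its contraction along a bounded observable $f$, are
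\begin{equation}\label{Eq:DV}
I(\mu)=\sup_{u}\int\frac{-\mL u}{u}\,d\mu,\qquad\tilde I_f(\ell)=\inf\{I(\mu):\mu(f)=\ell\},
\end{equation}
the supremum being over test functions. Since $\mL u$ is defined only $\pi$-almost everywhere, the first formula is meant for $\mu\ll\pi$, and $I(\mu)=\infty$ otherwise. Lemma \ref{L:Dictionary} checks that for diffusions this is the usual rate function; see also Remark \ref{R:Singular}. We define $I_0$ and $\tilde I_{f,0}$ in the same way from $\mL_0$. All these functions are convex and nonnegative.

About the reversible process we need only the easy half of the formula of \cite{DV}.

\begin{lemma}{\bf [Reversible bound].}\label{L:Rev}
If $w\in D(\mL_0)$ and $\|w\|=1$, then $I_0(w^2\pi)\le-\langle w,\mL_0w\rangle$.
\end{lemma}

\begin{proof}
Let $u$ be a test function for $\mL_0$. Integrating
\[
\frac{u(y)}{u(x)}w(x)^2+\frac{u(x)}{u(y)}w(y)^2\ge2w(x)w(y)
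\]
against the symmetric measure $\pi(dx)P_t^0(x,dy)$ gives $\int(P_t^0u/u)\,w^2d\pi\ge\langle w,P_t^0w\rangle$. Both sides equal $1$ at $t=0$. We may differentiate there, since $(P_t^0u-u)/t$ is uniformly bounded and tends to $\mL_0u$ in $L^2(\pi)$. The result is $\int(\mL_0u/u)\,w^2d\pi\ge\langle w,\mL_0w\rangle$.
\end{proof}

The next lemma is the main step.

\begin{lemma}{\bf [Transfer of linear lower bounds].}\label{L:Key}
Let $V$ be a bounded Borel function such that $\mu(V)\le I_0(\mu)$ for all $\mu\in\mathcal P(E)$. Then $\mu(V)\le I(\mu)$ for all $\mu\in\mathcal P(E)$. If $\mu(V)=I(\mu)$ for some $\mu$, then $h=(d\mu/d\pi)^{1/2}$ belongs to $D(\mL)$ and
\[
(\mL_0+V)h=0,\qquad\mS h=0,\qquad\mA h=0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:Rev} the operator $\mL_0+V$ is nonpositive, so \eqref{Eq:Form} gives $\langle u,(\mL+V)u\rangle\le0$ on $D(\mL)$. Fix $r>\sup|V|$ and let $R=r(r-\mL-V)^{-1}$. If $u=Rg$, then $g=u-r^{-1}(\mL+V)u$, and so $\langle u,g\rangle\ge\|u\|^2$. Thus $\|R\|\le1$.

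Let $g$ be admissible. The Feynman-Kac formula
\[
Rg(x)=r\int_0^\infty\mathbb E_x\Big[e^{\int_0^t(V(X(s))-r)\,ds}g(X(t))\Big]dt
\]
shows that $u=Rg$ is admissible. It is a test function, because $-\mL u/u=V-r+rg/u$. For $\mu=h^2\pi$ with $h\ge0$, the inequality $h^2/u\ge2h-u$ now yields
\[
I(\mu)-\mu(V)\ge r\Big(\int g\,\frac{h^2}{u}\,d\pi-1\Big)\ge r\big(\langle g,2h-Rg\rangle-1\big).
\]
Take $g=\min(h,n)+1/n$, which tends to $h$ in $L^2(\pi)$. Since $\|Rh\|\le\|h\|=1$, we obtain
\[
I(\mu)-\mu(V)\ge r\big(1-\langle h,Rh\rangle\big)\ge\frac r2\|h-Rh\|^2 .
\]
This is \eqref{Eq:Key}, and it proves the first claim.

In the case of equality $h=Rh$, that is, $h\in D(\mL)$ and $(\mL+V)h=0$. Pairing with $h$ gives $\langle h,(\mL_0+V)h\rangle+\langle h,\mS h\rangle=0$. Both terms are nonpositive, so both vanish. For a densely defined symmetric nonpositive operator $B$, the Cauchy-Schwarz inequality shows that $\langle h,Bh\rangle=0$ implies $Bh=0$. Hence $(\mL_0+V)h=\mS h=0$, and $\mA h=0$ follows by subtraction.
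\end{proof}

Two choices of $V$ give the general theorem. Its first part is the comparison in Lemmas 3 and 4 of \cite{RS16}, with no regularity imposed on the density of $\mu$.

\begin{theorem}\label{T:General}
Let $f$ be a bounded Borel function.
\begin{enumerate}
\item We have $I\ge I_0$, and hence $\tilde I_f\ge\tilde I_{f,0}$.
\item Let $\operatorname{ess\,inf}f<\ell<\operatorname{ess\,sup}f$. Suppose that $\tilde I_f(\ell)=\tilde I_{f,0}(\ell)$ and that the infimum defining $\tilde I_f(\ell)$ is attained at $\mu$. Then $\tilde I_f$ and $\tilde I_{f,0}$ have a common supporting line $m\mapsto\beta m-\lambda$ at $\ell$, and $h=(d\mu/d\pi)^{1/2}$ lies in $D(\mL)$ and satisfies
\[
(\mL_0+\beta f)h=\lambda h,\qquad\mS h=0,\qquad\mA h=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For each test function $u$ of $\mL_0$, apply Lemma \ref{L:Key} to $V=-\mL_0u/u$. Then take the supremum over $u$.

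(2) Since $D(\mL_0)$ is dense, it contains unit vectors $w_\pm$ with $\pi(fw_-^2)<\ell<\pi(fw_+^2)$. By Lemma \ref{L:Rev} the convex function $\tilde I_{f,0}$ is finite at these two points, so it has a supporting line $\beta m-\lambda$ at $\ell$. By (1) and the assumed equality, this line also supports $\tilde I_f$. Put $V=\beta f-\lambda$. For every $\nu\in\mathcal P(E)$ we have $\nu(V)\le\tilde I_{f,0}(\nu(f))\le I_0(\nu)$, while $\mu(V)=\tilde I_{f,0}(\ell)=I(\mu)$. The equality case of Lemma \ref{L:Key} applies.
\end{proof}

The infimum in (2) is attained whenever $f$ is continuous and $I$ has compact level sets, the latter being part of the large deviations principle assumed in \cite{RS16}. The improvement at $\ell$ is then strict unless $\mS$ and $\mA$ both annihilate a nonnegative eigenfunction of $\mL_0+\beta f$.

\begin{remark}\label{R:Singular}
For jump processes on uncountable spaces, the rate functions $J$ and $J_0$ of the large deviations principles in the weak topology can be finite at singular measures \cite{DL}. The ordering persists there, by the argument of \cite{Wu}. Assume that $J_0$ is convex and lower semicontinuous and obeys the bound of Lemma \ref{L:Rev}, as it does under the hypotheses of \cite{RS16}. Then $J_0(\mu)$ is the supremum of $\mu(V)$ over those bounded continuous $V$ for which $\nu(V)\le J_0(\nu)$ for all $\nu$. For such $V$ we have $\langle u,(\mL+V)u\rangle\le0$ as before, so
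$\mathbb E_\pi\exp\int_0^tV(X(s))\,ds=\langle1,e^{t(\mL+V)}1\rangle\le1$.
The large deviations lower bound for $X$ gives $\mu(V)\le J(\mu)$, and therefore $J\ge J_0$. This remark is not needed below.
\end{remark}

\section{Large deviations analysis for diffusions}\label{S:Diffusions}

Let $E$ be a compact connected Riemannian manifold of class $\mathcal C^3$ without boundary. Let $T>0$, $U\in\mathcal C^2(E)$ and $\pi(dx)=Z^{-1}e^{-U(x)/T}dx$. Let $\Sigma$ be a symmetric $\mathcal C^1$ matrix field with $\Sigma-\Id$ nonnegative definite, and let $C$ be a $\mathcal C^1$ vector field with $\operatorname{div}(Ce^{-U/T})=0$. We compare the generators
\[
\mL_o=T\Delta-\nabla U\cdot\nabla,\qquad
\mL_\Sigma=T\nabla\cdot\Sigma\nabla-\Sigma\nabla U\cdot\nabla,\qquad
\mL_{\Sigma,C}=\mL_\Sigma+C\cdot\nabla .
\]
For each of them, the rate function of the empirical measure \cite{DV,Gartner} is
\[
J(\mu)=\sup_u\int\frac{-\mL u}{u}\,d\mu,\qquad\mu\in\mathcal P(E),
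\]
where $u$ ranges over the strictly positive functions in the domain of the generator on $\mathcal C(E)$. Its contractions along $f$ are denoted by $\tilde I_{f,o}$, $\tilde I_{f,\Sigma}$ and $\tilde I_{f,\Sigma,C}$.

\begin{theorem}\label{T:Main}
Let $f\in\mathcal C(E)$ and $\min f<\ell<\max f$.
\begin{enumerate}
\item We have $\tilde I_{f,\Sigma,C}(\ell)\ge\tilde I_{f,\Sigma}(\ell)\ge\tilde I_{f,o}(\ell)$.
\item Suppose that $\tilde I_{f,\Sigma,C}(\ell)$ equals $\tilde I_{f,\Sigma}(\ell)$ or $\tilde I_{f,o}(\ell)$. Then $\tilde I_{f,\Sigma,C}$ and $\tilde I_{f,\Sigma}$ have a common supporting line $m\mapsto\beta m-\lambda$ at $\ell$, and there is $G\in\mathcal C^1(E)\cap H^2(E)$ such that
\begin{equation}\label{Eq:Poisson}
\lambda-\beta f=e^{-(G+U)}\mL_\Sigma\,e^{G+U},\qquad C\cdot\nabla(G+U)=0 .
\end{equation}
\item If $\Sigma-\Id$ is positive definite and $\ell\ne\bar f$, then $\tilde I_{f,\Sigma}(\ell)>\tilde I_{f,o}(\ell)$.
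\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorem 2]{RS16}, without the assumptions that $f$ is H\"older continuous and, in (2), that $\Sigma-\Id$ is positive definite. Part (3) shows that under the latter assumption the second alternative in (2) occurs only at $\ell=\bar f$.

\begin{remark}\label{R:Notation}
In \cite{RS16}, $\tilde I_f$ is written as the Legendre transform of a smooth convex function $\beta\mapsto\lambda(\beta f)$, and $\widehat\beta(\ell)$ is the unique point at which this function has slope $\ell$. Equivalently, $m\mapsto\widehat\beta m-\lambda(\widehat\beta f)$ is the unique supporting line of $\tilde I_f$ at $\ell$. So in that notation $\beta=\widehat\beta(\ell)$ and $\lambda=\lambda(\widehat\beta f)$, and \eqref{Eq:Poisson} is exactly the last displayed equation in the proof of \cite[Theorem 2]{RS16}.

The statement printed there has $\widehat\beta f$ on the left side: the constant has been removed by shifting $f$, and the sign is misprinted. Read literally it would imply $\widehat\beta\int fe^{G+U}d\pi=0$, which is impossible for $f>0$ and $\ell\ne\bar f$. Yet on the flat two-torus with $U=0$, $\Sigma=2\,\Id$, $C=(0,1)$ and $f=2+\cos x_1$, the drift $C$ does not affect the law of $f_t$, so equality holds for every $\ell$. The equation should therefore be read as \eqref{Eq:Poisson}.
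\end{remark}

We turn to the proof, which consists of checking that Theorem \ref{T:General} applies. We use the following textbook facts, valid for each of the three uniformly elliptic operators $\mL$ above; see \cite[Chapters 7 and 9]{SV} for (a) and \cite[Chapters 8 and 9]{GT} for (b) and (c).
\begin{itemize}
\item[(a)] The diffusion is Feller, and $P_t(x,\cdot)\ll\pi$ for all $x\in E$ and $t>0$.
\item[(b)] The domain of $\mL$ in $L^2(\pi)$ is the Sobolev space $H^2(E)$.
\item[(c)] If $V\in\mathcal C(E)$, a nonnegative nonzero solution $h\in H^2(E)$ of $(\mL+V)h=0$ is $\mathcal C^1$ and strictly positive.
\end{itemize}
Fact (c) serves only to take a logarithm at the end.

\begin{lemma}{\bf [Choice of test functions].}\label{L:Dictionary}
For each of the three diffusions, $J$ equals the functional $I$ of \eqref{Eq:DV}.
\end{lemma}

\begin{proof}
Clearly $J\le I$. For $r>0$ consider the Markov kernel $K=r\int_0^\infty e^{-rt}P_t\,dt$. If $g$ is continuous and admissible, the choice $u=Kg$ gives
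\[
J(\mu)\ge r\int\Big(\frac{g}{Kg}-1\Big)d\mu .
\]
This inequality survives pointwise limits of sequences with values in a fixed interval $[c,1/c]$, so it holds for every admissible $g$. If $\pi(N)=0<\mu(N)$, take $g=1+n\mathbf 1_N$. Then $Kg=1$ by (a), and letting $n\to\infty$ gives $J(\mu)=\infty$. If $\mu\ll\pi$ and $u$ is a test function, take $g=u-\mL u/r$, which is admissible for large $r$. Then $Kg=u$ almost everywhere, and $J(\mu)\ge\int(-\mL u/u)\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
For $v,w\in H^2(E)$, integration by parts gives
\[
\langle v,(\mL_\Sigma-\mL_o)w\rangle=-T\int\nabla v\cdot(\Sigma-\Id)\nabla w\,d\pi,\qquad
\langle v,C\cdot\nabla w\rangle=-\langle C\cdot\nabla v,w\rangle ,
\]
and shows that $\mL_o$ and $\mL_\Sigma$ are symmetric. By (b), assumption (H) holds for the pair $(\mL_o,\mL_\Sigma)$ with $\mA=0$, and for the pair $(\mL_\Sigma,\mL_{\Sigma,C})$ with $\mS=0$. The functional $I=J$ is a supremum of continuous functions on the compact space $\mathcal P(E)$, so the infimum in \eqref{Eq:DV} is attained. Hence Theorem \ref{T:General} applies to both pairs, and (1) follows.

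By (1), either hypothesis of (2) implies $\tilde I_{f,\Sigma,C}(\ell)=\tilde I_{f,\Sigma}(\ell)$. Theorem \ref{T:General} for the second pair gives the supporting line and a unit vector $h\ge0$ with $(\mL_\Sigma+\beta f)h=\lambda h$ and $C\cdot\nabla h=0$. By (c) we may set $G=\log h-U$, and these two equations become \eqref{Eq:Poisson}.

Finally, let $\Sigma-\Id$ be positive definite and suppose $\tilde I_{f,\Sigma}(\ell)=\tilde I_{f,o}(\ell)$. Theorem \ref{T:General} for the first pair shows that the minimizer $h^2\pi$ satisfies $\int\nabla h\cdot(\Sigma-\Id)\nabla h\,d\pi=0$. Thus $h=1$ and $\ell=\bar f$, which proves (3).
\end{proof}

\section{Conclusions}\label{S:Conclusions}

The ordering of the rate functions and the condition for equality both follow from \eqref{Eq:Key}. That inequality uses only the Markov property, the reversibility of the reference process and the comparison \eqref{Eq:Form} of quadratic forms. Ellipticity enters only to place diffusions in this framework and to write the eigenfunction as an exponential.

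The argument bypasses the exact formulas for $I-I_0$ in \cite[Propositions 2--4]{RS16} and does not recover them. They remain the natural tool for measuring the size of the gain. It would be of interest to know whether the remainder in \eqref{Eq:Key} gives useful quantitative bounds for processes for which no such formula is available.

\end{document}
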